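\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\hulc}{\textsc{HulC}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\Dh}{\widehat{\Delta}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\title{\bf The \hulc{} Revisited: Coverage from Even Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-paragraph proof of the coverage theorem for the \hulc{} of Kuchibhotla, Balakrishnan and Wasserman. The proof bounds the miscoverage probability by a polynomial in the signed median biases of the estimators. Its odd terms cancel and its even terms have positive coefficients, so validity and exactness can both be read off term by term. Atoms and non-identical distributions need no separate treatment. The same expansion yields the second-order accuracy of the \hulc{} without calculus. We also shorten the proofs for the \textsc{Adaptive HulC} and the \textsc{Unimodal HulC}, with smaller constants in both cases.
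\end{abstract}

\section{Introduction}
An interval spanned by independent estimators misses its target only when all of them err in the same direction. For a population median, this observation belongs to the classical theory of order statistics \citep{ST45}, and it is related to the typical values of \citet{Har69}. \citet{KBW}, henceforth KBW, turned it into a general method of inference, the \hulc. Their main result, Theorem~1, states that the hull of a suitably randomized number of batch estimators has coverage at least $1-\alpha$ when the median bias is at most a known $\Delta$, and gives conditions for equality. Their Theorems~2--4 treat a misspecified bias, an estimated bias, and unimodal estimators.

One step in the main result is not routine. With $b$ estimators, the chance that all overshoot and the chance that all undershoot can each be as large as $(1/2+\Delta)^b$, yet their sum must be bounded by $(1/2+\Delta)^b+(1/2-\Delta)^b$. KBW write the two probabilities as products and then assert this bound from the definition of $\Delta$. They compute the equality case separately, and obtain second-order accuracy from a further Taylor expansion.

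In this paper, we let one identity do all three jobs. The identity is the standard Fourier--Walsh expansion of the event that $b$ signs agree; see \citet{OD14} for such expansions. We keep the first and last steps of KBW, which are the product formula and the average over the number of batches. Their printed proof of Theorem~1 is already brief, so the saving in length there is modest: ours is a single chain of inequalities that includes the step they leave out. The savings are larger for their other three theorems, which we also reprove.

Later work uses the \hulc{} bounds to characterize honest inference \citep{KBW23} and in connection with median bias reduction \citep{BKSS26}. \citet{PK24} extend the method to interior order statistics. For a common median, they control each tail by stochastic domination; for our problem, treating the tails separately gives only $2(1/2+\Delta)^b$. For other order statistic intervals, \citet{PK26} handle unequal distributions through comparisons of Poisson binomial and binomial laws, including those of \citet{Hoe56}. No comparison theorem is needed here, and we have not seen the argument below applied to the \hulc.

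The article proceeds as follows. Section~\ref{sec:main} treats the main theorem and its version for a misspecified bias. Section~\ref{sec:adaptive} treats an estimated bias, Section~\ref{sec:unimodal} treats unimodality, and Section~\ref{sec:conclusions} concludes. Our four theorems are numbered as in KBW. Complete proofs are in the supplement, whose sections and equations carry the prefixes ``S.'' and ``E.''. They use no result from the papers above.

\section{The \hulc: Coverage from Even Subsets}\label{sec:main}
This section contains two results:
\begin{enumerate}
\item Theorem~\ref{thm:main} is the main coverage theorem. Its proof uses only the definitions and identity~\eqref{eq:even}.
\item Theorem~\ref{thm:misspecified} describes the coverage when the algorithm is given the wrong median bias.
\end{enumerate}

\subsection{\hulc{} with known median bias}
Let $X_1,\ldots,X_n$ be independent and let $\theta_0\in\mathbb{R}$ be the target. The median bias of an estimator $\thh$ is
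\[
\left(\tfrac12-\min\{\Pb(\thh\ge\theta_0),\,\Pb(\thh\le\theta_0)\}\right)_+ .
\]
Equivalently, it is the distance from $1/2$ to the interval $[\Pb(\thh<\theta_0),\,\Pb(\thh\le\theta_0)]$.

Fix $\alpha\in(0,1)$ and $\Delta\in[0,1/2)$. Write
\[
P(b;x):=(1/2-x)^b+(1/2+x)^b,
\]
and let $B=B_{\alpha,\Delta}$ be the least positive integer with $P(B;\Delta)\le\alpha$. Since $P(1;\Delta)=1$, we have $B\ge2$. The \hulc{} draws a uniform variable $U$ on $[0,1]$, and sets $B^*=B-1$ if $U\le\tau$ and $B^*=B$ otherwise. Here $\tau=\tau_{\alpha,\Delta}\in[0,1)$ is defined by
\begin{equation}\label{eq:calibration}
\E[P(B^*;\Delta)]~=~\tau P(B-1;\Delta)+(1-\tau)P(B;\Delta)~=~\alpha .
\end{equation}
It then splits the sample into $B^*$ disjoint batches, computes an estimator $\thh_j$ on batch $j$, and returns
\[
\CI_{\alpha,\Delta}:=\Big[\min_{j\le B^*}\thh_j,\ \max_{j\le B^*}\thh_j\Big].
\]
We assume that $n\ge B$, and that $U$ and the split are independent of the data. Given the split, which includes the value of $B^*$, the estimators are independent. Assumptions on their distributions always refer to their distributions given the split.

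The following identity drives the analysis. For real $d_1,\ldots,d_b$, the odd terms cancel when the two products below are multiplied out, so
\begin{equation}\label{eq:even}
\prod_{j=1}^b\left(\tfrac12-d_j\right)+\prod_{j=1}^b\left(\tfrac12+d_j\right)
~=~2^{1-b}\sum_{|J|\text{ even}}\ \prod_{j\in J}(2d_j),
\end{equation}
where $J$ ranges over subsets of $\{1,\ldots,b\}$. With it we obtain the main theorem (proved in Section~\ref{app:main}).

\begin{thm}\label{thm:main}
If every $\thh_j$ has median bias at most $\Delta$, then
\[
\Pb(\theta_0\in\CI_{\alpha,\Delta})\ge1-\alpha .
\]
Equality holds if every $\thh_j$ has median bias exactly $\Delta$ and
\begin{equation}\label{eq:exact}
\Pb(\thh_j=\theta_0)=0\quad\text{and}\quad\Pb(\thh_j\le\theta_0)=\Pb(\thh_1\le\theta_0)\quad\text{for all }j.
\end{equation}
\end{thm}

\subsection{\hulc{} with misspecified median bias}
Suppose now that the algorithm is run with $\Delta$, but the true bias is only known to be at most $\Dt\in[0,1/2]$. Identity~\eqref{eq:even} has no linear term, which is why the error is quadratic in $\Dt$ when $\Delta=0$. The next result (proved in Section~\ref{app:misspecified}) combines Theorem~2 and Remark~2.2 of KBW.

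\begin{thm}\label{thm:misspecified}
If every $\thh_j$ has median bias at most $\Dt$, then
\begin{align*}
\Pb(\theta_0\notin\CI_{\alpha,\Delta})&\le\alpha\,(1+2|\Dt-\Delta|)^{B},\\
\Pb(\theta_0\notin\CI_{\alpha,\Delta})&\le\alpha\left(1+2B(B-1)\Dt^2(1+2\Dt)^{B-2}\right)\quad\text{if }\Delta=0 .
\end{align*}
If every $\thh_j$ has median bias exactly $\Dt$ and~\eqref{eq:exact} holds, then the miscoverage probability is at least $\alpha(1+2|\Dt-\Delta|)^{-B}$, and it is at least $\alpha$ when $\Delta=0$.
\end{thm}

\begin{rem}
Each of the two lower bounds is printed in KBW with only one half of~\eqref{eq:exact}, but both halves are needed. The constant estimator $\thh_j\equiv\theta_0$ satisfies the second half and never misses. For the first half alone, take $\Dt=\Delta=1/4$ and $\alpha=5/8$, so that $B^*=2$ almost surely. Two continuous estimators that overshoot with probabilities $3/4$ and $1/4$ then miss with probability $3/8<\alpha$.
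\end{rem}

\section{\textsc{Adaptive HulC}}\label{sec:adaptive}
The \textsc{Adaptive HulC} runs the same algorithm with an estimate $\Dh\in[0,1/2]$ in place of $\Delta$. The estimate may depend on the data in any way, but $U$ is independent of the data, $\Dh$ and the partitions. Call the output $\CI^{\mathrm{sub}}_\alpha$. Let $\CI^{(0)}_\alpha$ and $\CI^{(1)}_\alpha$ be the hulls based on $B_{\alpha,\Dh}-1$ and $B_{\alpha,\Dh}$ batches. These intervals may be defined arbitrarily when the required split does not exist.

Keep $B=B_{\alpha,\Delta}$, where $\Delta\in[0,1/2)$ is arbitrary; in KBW it is the limiting median bias. Let $\Delta_n\in[0,1/2]$ bound the median bias on all batches of the partitions into $B-1$ and $B$ parts. For approximately equal batches, the quantity $\Delta_{n,\alpha}$ of KBW is such a bound. Define
\[
\rho(\eta):=\begin{cases}1+2B(B-1)\eta^2(1+2\eta)^{B-2},&\Delta=0,\\(1+2\eta)^B,&\Delta>0,\end{cases}
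\qquad R:=\rho(|\Delta_n-\Delta|).
\]
The result below (proved in Section~\ref{app:adaptive}) rests on the linearity of~\eqref{eq:calibration} in $\tau$.

\begin{thm}\label{thm:adaptive}
We have
\[
\max\left\{\tfrac12\Pb(\theta_0\notin\CI^{(0)}_\alpha),\ \Pb(\theta_0\notin\CI^{(1)}_\alpha)\right\}\le\Pb(B_{\alpha,\Dh}\ne B)+\alpha R .
\]
Suppose $\eta\ge0$ satisfies $\rho(\eta)\le\alpha/P(B;\Delta)$ and, if $\Delta>0$, also $\rho(\eta)\le P(B-1;\Delta)/\alpha$. Then
\[
\left|\Pb(\theta_0\notin\CI^{\mathrm{sub}}_\alpha)-\Pb(\theta_0\notin\CI_{\alpha,\Delta})\right|
\le\Pb(|\Dh-\Delta|\ge\eta)+\alpha R\,\frac{3+2\Delta}{1-2\Delta}\,(\rho(\eta)-1).
\]
\end{thm}

\begin{rem}
This implies Theorem~3 of KBW. For $\Delta=0$, their range of $\eta$ is $2\eta^2B^2e^{2\eta B}\le\alpha/P(B;0)-1$, and their second term is at least $6\alpha R\eta^2B^2e^{2\eta B}$. Both follow from $\rho(\eta)-1\le2\eta^2B^2e^{2\eta B}$. For $\Delta>0$, their range is ours. Multiplying our two conditions and using~\eqref{eq:halving} gives $\rho(\eta)^2\le2$, so $\rho(\eta)-1\le2\eta B\rho(\eta)\le2\sqrt2\,\eta B$. Our second term is therefore at most $4\sqrt2\,\alpha R\eta B/(1/2-\Delta)$, where they have $6\sqrt e$ in place of $4\sqrt2$. In both cases their first term is twice ours.
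\end{rem}

\section{Confidence Regions under Unimodality}\label{sec:unimodal}
Let $t\ge0$ and $\Delta\in[0,1/2]$, with $t>0$ if $\Delta=1/2$. The \textsc{Unimodal HulC} replaces $P(b;\Delta)$ by
\[
Q(b):=(1+t)^{1-b}P(b;\Delta).
\]
Thus $B_t$ is the least positive integer with $Q(B_t)\le\alpha$, and $B^*\in\{B_t-1,B_t\}$ is randomized so that $\E[Q(B^*)]=\alpha$. The interval $\CI^{\mathrm{mode}}_\alpha$ extends the hull on each side by $t$ times its length.

This interval is due to \citet{Lan74} for i.i.d.\ unimodal observations; see also \citet{PK25}. From that argument, as presented by KBW, we borrow the use of concavity and the integration over the largest observation. We first transfer the event of a miss to i.i.d.\ uniform variables, so the approximation error enters only once. This gives the following result (proved in Section~\ref{app:unimodal}).

\begin{thm}\label{thm:unimodal}
Let $F$ be a continuous distribution function that is convex on $(-\infty,0]$ and concave on $[0,\infty)$, with $|F(0)-1/2|=\Delta$. Suppose that, for some $r>0$ and all $j$,
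\[
\sup_{u\in\mathbb{R}}\left|\Pb(r(\thh_j-\theta_0)\le u)-F(u)\right|\le\delta .
\]
Then
\[
\Pb(\theta_0\notin\CI^{\mathrm{mode}}_\alpha)\le\alpha\,(1+2(1+2t)\delta)^{B_t}.
\]
\end{thm}

\begin{rem}
Since $(1+y)^b\le e^{by}\le(1-by)_+^{-1}$ for $y\ge0$, this implies the bound $\alpha(1-10B_t(1+t)\delta)_+^{-1}$ in Theorem~4 of KBW. Their assumption that the estimators are continuously distributed is not needed.
\end{rem}

\section{Conclusions and Future Directions}\label{sec:conclusions}
The validity, exactness and second-order accuracy of the \hulc{} all come from the fact that~\eqref{eq:even} has only even terms, with positive coefficients. The adaptive version needs one more linear equation, and the unimodal version needs one volume computation. The positivity is a property of the event that all signs agree. We make no claim about the intervals of \citet{PK24} built from interior order statistics, and it would be useful to find an equally short argument for them.

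\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}
\Large\bf Supplement to\\ ``The \hulc{} Revisited: Coverage from Even Subsets''
\end{center}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Condition on the split and write $b=B^*$. Let $1/2-d_j$ be the point of $[\Pb(\thh_j<\theta_0),\,\Pb(\thh_j\le\theta_0)]$ nearest to $1/2$, so that $|d_j|\le\Delta$. The hull misses $\theta_0$ exactly when all the estimators are below it or all are above it. By independence and~\eqref{eq:even},
\begin{equation}\label{eq:chain}
\Pb(\theta_0\notin\CI_{\alpha,\Delta}\mid\text{split})
\le\prod_{j=1}^b\left(\tfrac12-d_j\right)+\prod_{j=1}^b\left(\tfrac12+d_j\right)
=2^{1-b}\sum_{|J|\text{ even}}\prod_{j\in J}(2d_j)
\le P(b;\Delta),
\end{equation}
where the last step replaces each $d_j$ by $\Delta$. Averaging over the split gives $\alpha$, by~\eqref{eq:calibration}. Under the additional hypotheses, each interval above is a single point, and the $d_j$ all equal $\Delta$ or all equal $-\Delta$. Both inequalities are then equalities.\qed

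\section{Proof of Theorem~\ref{thm:misspecified}}\label{app:misspecified}
We first record two bounds on $P$.
\begin{lem}\label{lem:ratio}
For $b\ge1$ and $0\le y\le x\le1/2$,
\[
1\le\frac{P(b;x)}{P(b;y)}\le(1+2(x-y))^b
\qquad\text{and}\qquad
\frac{P(b;x)}{P(b;0)}\le1+2b(b-1)x^2(1+2x)^{b-2}.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:even}, $P(b;x)/P(b;0)=\sum_{|J|\text{ even}}(2x)^{|J|}$, which is nondecreasing in $x$. The first upper bound follows from $1/2+x\le(1+2(x-y))(1/2+y)$ and $1/2-x\le1/2-y$. For the second, every nonempty even $J$ contains one of the $\binom b2$ pairs, and the sets containing a given pair contribute at most $(2x)^2(1+2x)^{b-2}$.
\end{proof}

The argument for~\eqref{eq:chain} holds for any $b$ and any bound on the bias. Hence the miscoverage probability is at most $\E[P(B^*;\Dt)]$, with equality under the additional hypotheses. Compare $P(B^*;\Dt)$ with $P(B^*;\Delta)$ by Lemma~\ref{lem:ratio}, use $B^*\le B$, and apply~\eqref{eq:calibration}. This gives all four bounds.\qed

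\section{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}
Write $p_b=P(b;\Delta)$. By~\eqref{eq:even}, $2^{b-1}p_b$ is nondecreasing in $b$. Together with the definition of $P$, this gives
\begin{equation}\label{eq:halving}
\tfrac12\,p_{B-1}\le p_B\le\left(\tfrac12+\Delta\right)p_{B-1}.
\end{equation}
For $b\in\{B-1,B\}$, let $I_b$ be the indicator that the hull based on $b$ batches misses $\theta_0$. By~\eqref{eq:chain} and Lemma~\ref{lem:ratio}, $\E[I_b]\le P(b;\Delta_n)\le Rp_b$. The first claim follows because $p_B\le\alpha$ and $p_{B-1}\le2\alpha$.

For the second claim, run both algorithms with the same $U$ and the same partitions. On the event $\mathcal{E}=\{|\Dh-\Delta|<\eta\}$, Lemma~\ref{lem:ratio} gives
\begin{equation}\label{eq:sandwich}
p_b/\rho(\eta)<P(b;\Dh)<p_b\,\rho(\eta),\qquad b\in\{B-1,B\}.
\end{equation}
The conditions on $\eta$ then imply $P(B;\Dh)\le\alpha<P(B-1;\Dh)$; if $\Delta=0$, the right inequality comes instead from $P(B-1;\Dh)\ge p_{B-1}$. So $B_{\alpha,\Dh}=B$ on $\mathcal{E}$.

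Put $\widehat\tau=\tau_{\alpha,\Dh}$. By~\eqref{eq:calibration} for $\Dh$ and by~\eqref{eq:sandwich}, the number $\widehat\tau p_{B-1}+(1-\widehat\tau)p_B$ lies between $\alpha/\rho(\eta)$ and $\alpha\rho(\eta)$. Subtracting~\eqref{eq:calibration} for $\Delta$ yields
\[
|\widehat\tau-\tau|\,(p_{B-1}-p_B)\le\alpha(\rho(\eta)-1)\quad\text{on }\mathcal{E}.
\]
Averaged over $U$, the two miss indicators differ by $(\widehat\tau-\tau)(I_{B-1}-I_B)$ on $\mathcal{E}$, and by at most $1$ in absolute value elsewhere. The two miscoverage probabilities therefore differ by at most
\[
\Pb(\mathcal{E}^c)+\alpha(\rho(\eta)-1)\,R\,\frac{p_{B-1}+p_B}{p_{B-1}-p_B}.
\]
By~\eqref{eq:halving}, the fraction is at most $(3+2\Delta)/(1-2\Delta)$.\qed

\section{Proof of Theorem~\ref{thm:unimodal}}\label{app:unimodal}
Condition on the split, and write $b=B^*$ and $\varepsilon=(1+2t)\delta$. Let $F_j$ be the distribution function of $Z_j=r(\thh_j-\theta_0)$. We may take $Z_j=F_j^{-1}(V_j)$, where the $V_j$ are i.i.d.\ uniform on $[0,1]$. Since $F_j(Z_j-)\le V_j\le F_j(Z_j)$ and $F$ is continuous, $|V_j-F(Z_j)|\le\delta$.

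The interval lies above $\theta_0$ exactly when $L:=(1+t)Z_{\min}-tZ_{\max}>0$. In that case $Z_{\min}=(L+tZ_{\max})/(1+t)$ is a convex combination of two positive numbers. Concavity gives $(1+t)F(Z_{\min})-tF(Z_{\max})\ge F(L)\ge F(0)$, and hence
\[
(1+t)V_{\min}-tV_{\max}\ge F(0)-\varepsilon=:c .
\]
If $V_{\max}=c+x$, this says that $x\ge0$ and that the other $V_j$ lie within $x/(1+t)$ below $V_{\max}$. Summing over the index of the maximum, the event has probability at most
\[
b\int_0^{1-c}\left(\frac{x}{1+t}\right)^{b-1}dx=(1+t)^{1-b}(1-F(0)+\varepsilon)^b .
\]
Applied to the $-Z_j$, the same argument shows that the interval lies below $\theta_0$ with probability at most $(1+t)^{1-b}(F(0)+\varepsilon)^b$. The two bounds add up to
\[
(1+t)^{1-b}(1+2\varepsilon)^b\,P\!\left(b;\frac{\Delta}{1+2\varepsilon}\right)\le(1+2\varepsilon)^{B_t}\,Q(b),
\]
because $P(b;\cdot)$ is nondecreasing. Averaging over the split and using $\E[Q(B^*)]=\alpha$ completes the proof.\qed

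\end{document}
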